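\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]

\numberwithin{equation}{section}

\begin{document}

\title{A short proof, and a correction, of the equator map criterion for self-similar blow-up of wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A theorem of Germain on equivariant wave maps in dimension $3$ asserts the equivalence of three properties: the equator map minimizes the Dirichlet energy; it is the only weak solution with its data that obeys the energy inequality; there is no smooth blow-up profile.

We give a short, self-contained proof. Uniqueness is read directly off the energy inequality, and everything else reduces to calculus in one variable.

For periodic targets we obtain the theorem in full. For non-periodic targets the third property does not imply the other two, contrary to the original statement. We give a counterexample, prove all the remaining implications, and find the exact condition for a smooth profile to exist.
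\end{abstract}

\section{Introduction}

We adopt the setting and the notation of Germain~\cite{Ge}, in space dimension $3$. Statement numbers refer to the arXiv version of that article, the only one we have consulted.

\subsection{The geometric setting}

\subsubsection{The target and its equator}

The target $N$ carries the metric $d\phi^2+g(\phi)^2d\chi^2$, where $(\phi,\chi)\in\mathbb{R}\times\mathbb{S}^{M-1}$ and $g$ is smooth and odd with $g'(0)=1$. The equator $\phi^*$ is the first positive zero of $g'$. We call $[0,\phi^*]$ the \emph{cap}, and we write $f=gg'$. As in~\cite{Ge}, one of the following is assumed throughout.

\begin{itemize}
\item[(A)] \emph{Non-periodic case:} $g'$ vanishes only at $\pm\phi^*$, and $g$ is positive and decreasing on $(\phi^*,\infty)$.
\item[(B)] \emph{Periodic case:} $\phi$ is a $4\phi^*$-periodic coordinate, and $g(\phi^*+\cdot)$ is even.
\end{itemize}

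In both cases $g^2\leq g(\phi^*)^2$, and $f>0$ on $(0,\phi^*)$. Under (A), $g$ vanishes only at $0$, and $f<0$ on $(\phi^*,\infty)$. Under (B), $g^2$ has period $2\phi^*$ and vanishes exactly on $2\phi^*\mathbb{Z}$.

\subsubsection{Equivariant maps}

Fix an eigenmap $\chi:\mathbb{S}^2\to\mathbb{S}^{M-1}$ of degree $\ell\geq1$. Thus $|x|^\ell\chi(x/|x|)$ is a harmonic polynomial, and $|\nabla\chi|^2=k=\ell(\ell+1)$. A function $\phi(r)$ defines the map $R_\chi\phi(r\omega)=(\phi(r),\chi(\omega))$. The constant $\phi^*$ defines the equator map.

\subsection{Harmonic maps and the equator map}

On the unit ball $B\subset\mathbb{R}^3$, the Dirichlet energy and the admissible class are
$$
E_e(\phi)=\int_0^1\left(r^2\phi_r^2+kg(\phi)^2\right)dr,\qquad
F_{\phi^*}=\left\{\phi\;:\;r\phi_r\in L^2(0,1),\ \phi(1)=\phi^*\right\}.
$$
Elements of $F_{\phi^*}$ are locally absolutely continuous on $(0,1]$. We set $e^*=E_e(\phi^*)=kg(\phi^*)^2$.

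\begin{defi}
A competitor is a non-constant $\phi\in F_{\phi^*}$ such that $E_e(\phi)\leq e^*$.
\end{defi}

The equator map is thus the unique minimizer exactly when there is no competitor.

\subsection{Wave maps}

\subsubsection{Weak solutions and the energy inequality}

For $t\geq0$ we study
$$
(EWM)\qquad \phi_{tt}-\phi_{rr}-\frac2r\phi_r+\frac{k}{r^2}f(\phi)=0,\qquad(\phi,\phi_t)|_{t=0}=(\phi_0,\phi_1).
$$
A weak solution is a radial function with $(\phi,\phi_t)\in L^\infty_{loc}([0,\infty),H^1_{loc}(\mathbb{R}^3)\times L^2_{loc}(\mathbb{R}^3))$ that solves the equation in distributions and takes the data weakly. The energy inequality is
\begin{equation}
\label{ineq}
E(T,R-T,\phi)+\operatorname{flux}(0,T,R,\phi)\leq E(0,R,\phi)\qquad(0<T<R),
\end{equation}
where
\begin{align*}
E(t,R,\phi)&=\int_0^R\left[r^2(\phi_r^2+\phi_t^2)+kg(\phi)^2\right](r,t)\,dr,\\
\operatorname{flux}(0,T,R,\phi)&=\int_{R-T}^R\left[r^2(\phi_r-\phi_t)^2+kg(\phi)^2\right](r,R-r)\,dr.
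\end{align*}
The constant in the flux is the one for which smooth solutions give equality. It does not matter whether~(\ref{ineq}) is required for all or for almost all $(T,R)$: our uniqueness proof needs only the latter, and the solutions we construct give equality for all $(T,R)$.

Struwe~\cite{St} showed that an energy inequality forces a weak wave map to agree with a smooth one having the same data. Widmayer~\cite{Wi} proved a local version, and also gave examples of non-uniqueness.

\subsubsection{Blow-up profiles}

A blow-up profile is a function $\psi$ such that $\psi(r/t)$ solves the equation for $r<t$. This means that
\begin{equation}
\label{ode}
(\rho^2\psi')'=\frac{kf(\psi)}{1-\rho^2}\qquad(0<\rho<1).
\end{equation}
We call the profile \emph{smooth} if $R_\chi\psi\in\mathcal{C}^\infty(\bar B)$.

Shatah~\cite{Sh} found a smooth profile for the sphere by minimizing a renormalized energy. His method was extended to other targets and dimensions by Shatah and Tahvildar-Zadeh~\cite{STZ} and by Cazenave, Shatah and Tahvildar-Zadeh~\cite{CSTZ}, who also used profiles to produce non-unique weak solutions. Bizo\'n~\cite{Bi} obtained infinitely many profiles by shooting. The link with minimality of the equator map is due to Germain~\cite{Ge}, and a counterpart for the heat flow to Germain and Rupflin~\cite{GR}.

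\section{Statement of the results}

\subsection{The criterion}

Consider the following properties.
\medskip

$(i)$ The constant $\phi^*$ is the unique minimizer of $E_e$ on $F_{\phi^*}$.
\medskip

$(i')$ It is the unique minimizer among the elements of $F_{\phi^*}$ with values in the cap.
\medskip

$(ii)$ Every weak solution of $(EWM)$ with data $(\phi^*,0)$ that obeys~(\ref{ineq}) equals $\phi^*$.
\medskip

$(iii)$ Every smooth blow-up profile is constant.
\medskip

A constant smooth profile is a pole of $N$, that is, zero up to the symmetries of $N$. Theorem~2.1 of~\cite{Ge} asserts that $(i)$, $(ii)$ and $(iii)$ are equivalent under either (A) or (B). We prove the following.

\begin{theo}
\label{main}
Under either (A) or (B),
$$
(i)\Leftrightarrow(ii),\qquad(i')\Leftrightarrow(iii),
$$
and in particular $(i)\Rightarrow(iii)$. All four properties are equivalent if
\begin{equation}
\label{fold}
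g(\phi^*+s)\geq g(\phi^*-s)\qquad\mbox{for }0\leq s\leq\phi^*,
\end{equation}
which is always the case under (B).
\end{theo}

The only proof of Germain's theorem that we know is the original one. It quotes weak-strong uniqueness from~\cite{St}, and the existence and smoothness of a profile from~\cite{CSTZ}. It also needs a study of~(\ref{ode}) in distributions and a mollification argument for the energy equality. We use none of these. The ideas are as follows.

\begin{itemize}
\item Apart from a nonnegative kinetic term, the left side of~(\ref{ineq}) is the Dirichlet energy of a single function, the trace of $\phi$ on the top and the side of a truncated cone. Hence $(i)\Rightarrow(ii)$ follows without using the equation. That the flux is the energy of a trace is classical (see for instance~\cite{St2}), but we have not seen it used in this way.

\item The energy of a self-similar solution in a ball has an explicit formula. This gives the energy equality, and it turns any non-constant smooth profile into a competitor in the cap. The formula involves a known monotone quantity, versions of which appear in~\cite{Bi} and~\cite[Section~4.2.2]{Ge}.

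\item To construct a profile we minimize the functional of~\cite{Sh,STZ,CSTZ}, comparing it with $E_e$ as in~\cite{Ge}. We stay on one side of the equator, so that the minimizer is monotone. One pointwise bound gives existence, and two integral formulas give smoothness.
\end{itemize}

Beyond textbook analysis, the proof uses only Whitney's lemma~\cite{Wh}: a smooth even function of $s\in\mathbb{R}$ is a smooth function of $s^2$.

\subsection{The non-periodic case}

Theorem~\ref{main} contains every implication claimed in~\cite[Theorem~2.1]{Ge}, except that under (A) it does not derive $(i)$ or $(ii)$ from $(iii)$ without a further hypothesis. No proof can do so.

\begin{prop}
\label{counter}
For every $\ell\geq1$ there is a function $g$ satisfying (A) for which $(iii)$ holds, while $(i)$ and $(ii)$ fail.
\end{prop}

The reason is that a competitor may lower the energy by moving beyond the equator, where a non-periodic target has no pole. The step of~\cite{Ge} affected is the use of Theorem~1.1 there, which is quoted with no restriction on the range of the test functions. Proposition~\ref{counter} is proved in Section~\ref{seccounter}.

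\section{Proof of Theorem~\ref{main}}

\subsection{Two preliminary observations}

\subsubsection{One-sided competitors}
\label{onesided}

Suppose that $(i)$ fails, and let $\phi$ be a competitor. Then $|\phi|$ is also one, so we may assume $\phi\geq0$.

If~(\ref{fold}) holds, replacing $\phi$ by $\max(0,\phi^*-|\phi-\phi^*|)$ increases neither $|\phi_r|$ nor $g(\phi)^2$, and gives a competitor in the cap. Hence~(\ref{fold}) implies $(i)\Leftrightarrow(i')$.

If~(\ref{fold}) does not hold, we are in case (A). Since
$$
E_e(\min(\phi,\phi^*))+E_e(\max(\phi,\phi^*))=E_e(\phi)+e^*\leq2e^*,
$$
one of these two truncations is a competitor (if one is constant, the other is $\phi$). So whenever $(i)$ fails, there is a competitor with values in an interval $I$, where
\begin{equation}
\label{interval}
I=[0,\phi^*],\qquad\mbox{or (A) holds and }I=[\phi^*,\infty).
\end{equation}
Note that $f$ has one sign on $I$ and vanishes on $\partial I$.

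\subsubsection{The energy of a profile}

Let $\psi\in\mathcal{C}^2((0,1])$ solve~(\ref{ode}), with $\rho\psi'\in L^2(0,1)$, and set
$$
P(\rho)=kg(\psi)^2-\rho^2(1-\rho^2)\psi'^2.
$$
Writing the last term as $(\rho^{-2}-1)(\rho^2\psi')^2$ and using~(\ref{ode}), we find
\begin{equation}
\label{derP}
P'=2\rho\psi'^2,\qquad(\rho P)'=\rho^2(1+\rho^2)\psi'^2+kg(\psi)^2.
\end{equation}
As $(\rho P)'$ is integrable, $\rho P$ has a limit at $0$. As $P$ is integrable, the limit is zero. Therefore
\begin{equation}
\label{identity}
\int_0^a\left(\rho^2(1+\rho^2)\psi'^2+kg(\psi)^2\right)d\rho=aP(a)\leq a\,k\,g(\psi(a))^2\qquad(0<a\leq1).
\end{equation}

\subsection{Equivalence of $(i)$ and $(ii)$}

\subsubsection{$(i)\Rightarrow(ii)$}

Let $\phi$ be a weak solution with data $(\phi^*,0)$ that obeys~(\ref{ineq}). Locally in $r>0$, it is bounded in $H^1(dr)$ and Lipschitz in time with values in $L^2(dr)$. Hence it is continuous on $\{r>0,\,t\geq0\}$. Being a Sobolev function, it is also locally absolutely continuous on almost every line $t=T$ and almost every line $t=R-r$, with derivatives $\phi_r$ and $\phi_r-\phi_t$ along them. For such $T<R$, put
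$$
\Phi(r)=\phi\big(r,\min(T,R-r)\big)\qquad(0<r\leq R).
$$
Then $\Phi(R)=\phi(R,0)=\phi^*$, and~(\ref{ineq}) reads
$$
\int_0^R\left(r^2\Phi_r^2+kg(\Phi)^2\right)dr+\int_0^{R-T}r^2\phi_t(r,T)^2\,dr\leq Re^*.
$$
So $\Phi(R\,\cdot)$ belongs to $F_{\phi^*}$ and has energy at most $e^*$. By $(i)$, $\Phi\equiv\phi^*$. Thus $\phi(r,T)=\phi^*$ for $r<R-T$. This holds for almost all $T<R$, so $\phi\equiv\phi^*$.

\begin{rem}
With the volume element $r^{d-1}dr$, the same lines prove $(i)\Rightarrow(ii)$ in every dimension $d\geq3$, which is the first implication of~\cite[Theorem~2.2]{Ge}.
\end{rem}

\subsubsection{$\overline{(i)}\Rightarrow\overline{(ii)}$}

By Section~\ref{onesided}, there is a competitor with values in an interval $I$ as in~(\ref{interval}). The next two propositions, proved in Sections~\ref{secexist} and~\ref{secweak}, then contradict $(ii)$.

\begin{prop}
\label{exist}
If some competitor takes its values in $I$, then~(\ref{ode}) has a non-constant solution $\psi\in F_{\phi^*}\cap\mathcal{C}^\infty((0,1])$ with values in $I$. Moreover $f(\psi)\in L^1(0,1)$, and
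\begin{equation}
\label{integrated}
\rho^2\psi'(\rho)=\int_0^\rho\frac{kf(\psi(s))}{1-s^2}\,ds.
\end{equation}
\end{prop}

\begin{prop}
\label{weak}
For this $\psi$, the function equal to $\psi(r/t)$ for $r<t$ and to $\phi^*$ for $r\geq t$ is a weak solution of $(EWM)$ with data $(\phi^*,0)$. It satisfies~(\ref{ineq}) with equality.
\end{prop}

\subsection{Equivalence of $(i')$ and $(iii)$}

\subsubsection{$\overline{(i')}\Rightarrow\overline{(iii)}$}

Apply Proposition~\ref{exist} with $I=[0,\phi^*]$, and then the following result, proved in Section~\ref{secsmooth}.

\begin{prop}
\label{smooth}
If $I=[0,\phi^*]$, the profile of Proposition~\ref{exist} is smooth.
\end{prop}

\subsubsection{$\overline{(iii)}\Rightarrow\overline{(i')}$}

Let $\psi$ be a non-constant smooth profile. It is the arclength coordinate of the smooth curve $\rho\mapsto R_\chi\psi(\rho\omega)$ along a meridian, so $\psi\in\mathcal{C}^\infty([0,1])$. Since $|\nabla R_\chi\psi|^2=\psi'^2+kg(\psi)^2/\rho^2$ is bounded, $g(\psi(0))=0$. After a translation by a multiple of $2\phi^*$ in case (B), we have $\psi(0)=0$.

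Letting $\rho\to1$ in~(\ref{ode}) gives $f(\psi(1))=0$, whereas~(\ref{identity}) with $a=1$ gives $g(\psi(1))\neq0$. Hence $g'(\psi(1))=0$, and so $|\psi(1)|\geq\phi^*$. Let $a\in(0,1]$ be the first point where $|\psi|=\phi^*$. By~(\ref{identity}),
$$
E_e\big(|\psi(a\,\cdot)|\big)=\frac1a\int_0^a\left(\rho^2\psi'^2+kg(\psi)^2\right)d\rho\leq e^*.
$$
Thus $|\psi(a\,\cdot)|$ is a competitor in the cap. $\blacksquare$

\section{Proof of Proposition~\ref{exist}}
\label{secexist}

\subsection{Minimization}

Let $\Pi:\mathbb{R}\to I$ be the nearest point projection, and let $W(s)=e^*-kg(\Pi s)^2$. Since $f=0$ on $\partial I$, the function $W$ is $\mathcal{C}^1$, with $W'=-2kf\circ\Pi$. It is bounded and vanishes at $\phi^*$, so $0\leq W(s)\leq C|s-\phi^*|$. On the affine Hilbert space $F_{\phi^*}$, consider
$$
J(\psi)=\|\rho\psi'\|_2^2-\int_0^1\frac{W(\psi)}{1-\rho^2}\,d\rho.
$$
The Cauchy--Schwarz inequality gives
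\begin{equation}
\label{CS}
|\psi(\rho)-\phi^*|\leq\|\rho\psi'\|_2\sqrt{\frac{1-\rho}{\rho}},
\qquad\mbox{hence}\qquad
0\leq\frac{W(\psi)}{1-\rho^2}\leq\frac{C\|\rho\psi'\|_2}{\sqrt{\rho(1-\rho)}}.
\end{equation}
The last function is integrable, so $J(\psi)\geq\|\rho\psi'\|_2^2-C\|\rho\psi'\|_2$, and minimizing sequences are bounded. A subsequence converges weakly, and therefore pointwise on $(0,1]$. By~(\ref{CS}) and dominated convergence, its limit $\psi$ minimizes $J$. Since $J(\Pi\psi)\leq J(\psi)$, we may assume that $\psi$ has values in $I$.

A competitor $\phi$ with values in $I$ satisfies
$$
0<\|\rho\phi'\|_2^2\leq\int_0^1W(\phi)\,d\rho<\int_0^1\frac{W(\phi)}{1-\rho^2}\,d\rho.
$$
Hence $J(\psi)\leq J(\phi)<0=J(\phi^*)$, and $\psi$ is not constant.

Variations with compact support show that $\psi$ solves~(\ref{ode}), so it is smooth on $(0,1)$. As $f$ has one sign on $I$, the function $\rho^2\psi'$ is monotone. Its limit at $0$ must vanish, because $\rho\psi'\in L^2$. This gives~(\ref{integrated}), and the integrability of $f(\psi)$ near $0$.

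\subsection{Smoothness at $\rho=1$}

We work on $[\frac12,1]$. Since $f(\phi^*)=0$, (\ref{CS}) gives $|f(\psi)|\leq C\sqrt{1-\rho}$. The right side of~(\ref{ode}) is therefore integrable, and $\psi\in\mathcal{C}^1$. If $\psi\in\mathcal{C}^m$ with $m\geq1$, then $h=f(\psi)$ is $\mathcal{C}^m$ and $h(1)=0$, so
$$
\frac{h(\rho)}{1-\rho}=-\int_0^1h'\big(1-\tau(1-\rho)\big)\,d\tau
$$
is $\mathcal{C}^{m-1}$. By~(\ref{ode}), $\psi\in\mathcal{C}^{m+1}$. Induction concludes the proof. $\blacksquare$

\section{Proof of Proposition~\ref{weak}}
\label{secweak}

Call the function $\phi$. It is continuous across $r=t$. For $r<t$ we have $\phi_r=\psi'(\rho)/t$ and $\phi_t=-\rho\psi'(\rho)/t$, with $\rho=r/t$.

\subsection{The equation}

By scaling and~(\ref{CS}), $\|\nabla_{x,t}\phi(t)\|_{L^2(\mathbb{R}^3)}^2\leq Ct$ and $\|\phi(t)-\phi^*\|_{L^2(\mathbb{R}^3)}^2\leq Ct^3$. So $\phi$ lies in the energy class and takes the data $(\phi^*,0)$ in norm. Also $\|r^{-2}f(\phi(t))\|_{L^1(\mathbb{R}^3)}\leq Ct$.

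Let $\eta(r,t)$ be the spherical mean of a test function on $\mathbb{R}^{3+1}$. We must show that
$$
\Lambda=r^2(\phi_r\eta_r-\phi_t\eta_t)+kf(\phi)\eta
$$
has integral zero over $r,t>0$. It vanishes for $r>t$. In the sector $at<r<t$, with $0<a<1$, the equation holds classically, so $\Lambda=\partial_r(r^2\phi_r\eta)-\partial_t(r^2\phi_t\eta)$. The divergence theorem gives
$$
\iint_{at<r<t}\Lambda\,dr\,dt=b(1)-b(a),\qquad
b(\rho)=\rho^2(1-\rho^2)\psi'(\rho)\int_0^\infty t\,\eta(\rho t,t)\,dt.
$$
The vertex does not contribute, since $r^2\phi_r$ and $r^2\phi_t$ are $O(t)$ in the sector. Now $b(1)=0$, and $b(a)\to0$ as $a\to0$ by~(\ref{integrated}).

\subsection{The energy equality}

Define $H(r,t)=rP(r/t)$ for $0<r\leq t$, and $H(r,t)=re^*$ for $r\geq t$. Since $P(1)=e^*$, the function $H$ is continuous and piecewise $\mathcal{C}^1$. By~(\ref{derP}), on both sides of $r=t$,
$$
H_r=r^2(\phi_r^2+\phi_t^2)+kg(\phi)^2,\qquad H_t=2r^2\phi_r\phi_t.
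$$
As $H(0^+,t)=0$ by~(\ref{identity}), we get $E(t,R,\phi)=H(R,t)$. The integrand of the flux is $H_r-H_t$, the derivative of $r\mapsto H(r,R-r)$. Hence
$$
\operatorname{flux}(0,T,R,\phi)=H(R,0)-H(R-T,T)=E(0,R,\phi)-E(T,R-T,\phi).\qquad\blacksquare
$$

\section{Proof of Proposition~\ref{smooth}}
\label{secsmooth}

Only the origin remains to be examined. By~(\ref{integrated}), $\psi$ is nondecreasing, so it has a limit $L\in[0,\phi^*)$ at $0$, and $\rho\psi'\to kf(L)$. Since $\psi$ is bounded, $f(L)=0$. Thus $L=0$.

\subsection{Order of vanishing}

Whitney's lemma gives $f(s)=s+s^3q(s^2)$ with $q$ smooth. By~(\ref{ode}) and $k=\ell(\ell+1)$,
$$
\big[\rho^{\ell+1}(\rho\psi'-\ell\psi)\big]'=\rho^\ell\,\Gamma,\qquad\mbox{where}\quad
\Gamma=(\rho^2\psi')'-k\psi=k\,\frac{\rho^2\psi+\psi^3q(\psi^2)}{1-\rho^2}.
$$
The bracket tends to $0$ at the origin, so
\begin{equation}
\label{volterra}
\rho\psi'(\rho)-\ell\psi(\rho)=\int_0^1\tau^\ell\,\Gamma(\tau\rho)\,d\tau.
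\end{equation}
Near $0$ we have $\Gamma\geq-C\psi^3$. As $\psi$ is nondecreasing, (\ref{volterra}) yields $\rho\psi'-\ell\psi\geq-C\psi^3$. In particular $\rho\psi'\geq\psi/2$ for small $\rho$, and there
$$
\big(\rho^{-\ell}\psi\,e^{C\psi^2}\big)'=\rho^{-\ell-1}e^{C\psi^2}\left(\rho\psi'-\ell\psi+2C\psi^2\rho\psi'\right)\geq0.
$$
Therefore $\rho^{-\ell}\psi$ is bounded near $0$.

\subsection{Smoothness at $\rho=0$}

Write $\psi(\rho)=\rho^\ell V(\rho^2)$. Then~(\ref{volterra}) becomes
$$
2V'(s)=\int_0^1\tau^{2\ell+2}\,Q\big(\tau^2s,V(\tau^2s)\big)\,d\tau,\qquad
Q(s,v)=k\,\frac{v+s^{\ell-1}v^3q(s^\ell v^2)}{1-s},
$$
and $Q$ is smooth on $[0,\frac12]\times\mathbb{R}$. Since $V$ is bounded on $(0,\frac12]$, so is $V'$, and $V$ extends continuously to $0$. The same formula shows that $V\in\mathcal{C}^m([0,\frac12])$ implies $V\in\mathcal{C}^{m+1}([0,\frac12])$. So $V$ is smooth. In the normal coordinates $\phi\chi\in\mathbb{R}^M$ at the pole,
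$$
R_\chi\psi(x)=V(|x|^2)\;|x|^\ell\chi(x/|x|),
$$
which is a smooth function times a polynomial. $\blacksquare$

\medskip

The proof of Theorem~\ref{main} is now complete.

\section{Proof of Proposition~\ref{counter}}
\label{seccounter}

We take a target with a long cap that narrows abruptly just past the equator. Let $\epsilon=\frac1{2k}$ and $\phi^*=\frac\pi{2\epsilon}$. For $0\leq s\leq\phi^*+\frac14$, set
$$
g(s)=\frac{\sin\epsilon s}{(\sin^2\epsilon s+\epsilon^2\cos^2\epsilon s)^{1/2}},
\qquad\mbox{so that}\qquad
g'(s)=\frac{\epsilon^3\cos\epsilon s}{(\sin^2\epsilon s+\epsilon^2\cos^2\epsilon s)^{3/2}}.
$$
Continue $g$ to the right as a smooth positive function with $g'<0$ and $g(\phi^*+\frac12)\leq\frac12$, and extend it as an odd function. Then $g'(0)=1$, (A) holds, $g(\phi^*)=1$ and $e^*=k\geq2$.

\subsection{Property $(iii)$ holds}

We use Hardy's inequality, as is customary for the equator map (see~\cite{Ge,GR}). On the cap,
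$$
1-g(s)^2=\frac{\epsilon^2\cos^2\epsilon s}{\sin^2\epsilon s+\epsilon^2\cos^2\epsilon s}\leq\cos^2\epsilon s\leq\epsilon^2(\phi^*-s)^2.
$$
Let $\phi=\phi^*+w\in F_{\phi^*}$ be non-constant, with values in the cap. From $\int_0^1w^2dr=-2\int_0^1rww_r\,dr$ we get $\|w\|_2\leq2\|rw_r\|_2$. Hence
$$
E_e(\phi)-e^*\geq\|rw_r\|_2^2-k\epsilon^2\|w\|_2^2\geq\Big(1-\frac1k\Big)\|rw_r\|_2^2>0.
$$
So $(i')$ holds, and $(iii)$ follows by Theorem~\ref{main}.

\subsection{Properties $(i)$ and $(ii)$ fail}

The function $\phi(r)=\phi^*+\min(\frac12,1-r)$ belongs to $F_{\phi^*}$, and
$$
E_e(\phi)\leq\int_{1/2}^1r^2\,dr+\frac k8+\frac k2=\frac7{24}+\frac{5k}8<k=e^*.
$$
So $(i)$ fails, and by Theorem~\ref{main} so does $(ii)$. $\blacksquare$

\end{document}
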